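\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\gk}{\mathfrak g/\mathfrak k}
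\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

\title{The Connes--Thom isomorphism for Lie groups in bivariant $K$-theory and cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an almost connected Lie group with maximal compact subgroup $K$. We prove that a crossed product $A\rtimes G$ of finite differentiability is equivalent to $(A\otimes\cS(\gk))\rtimes K$ under every half-exact, diffotopy invariant, trace class stable functor. For real algebraic groups we deduce the same isomorphism for the periodic cyclic homology of Schwartz crossed products. We also show that the smooth Connes--Thom isomorphism of Chakraborty, Tang and Yao fails under its stated hypotheses on the functor, prove a corrected version, and apply it to deformation quantization.
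\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a Lie group with finitely many components, $K$ a maximal compact subgroup, and $\gk$ the isotropy representation of $K$. Suppose that $G$ acts smoothly on an algebra $A$. For $1\le r\le\infty$ we consider the convolution algebra $A\rtimes^rG$ in two settings.
\begin{itemize}
\item[(c)] $A$ is a complete bornological algebra, and $A\rtimes^rG=C^r_c(G,A)$.
\item[(s)] $G$ is an open subgroup of a real linear algebraic group, $A$ is a Fr\'echet algebra, and the action has polynomial growth. Then $A\rtimes^rG$ consists of the $C^r$ functions which decay rapidly together with their derivatives up to order $r$.
\end{itemize}
In setting (s), $A\rtimes^\infty\R^n$ is the usual smooth crossed product $\cS(\R^n,A)$.

For $C^*$-algebras, Connes \cite{Co} showed that a crossed product by $\R^n$ only shifts $K$-theory, and Kasparov \cite{Ka} treated $\R^n\rtimes K$. Smooth crossed products by $\R$ were studied by Elliott, Natsume and Nest \cite{ENN} in periodic cyclic theory and by Phillips and Schweitzer \cite{PS} in $K$-theory; see also \cite[Chapter 10]{CMR}. For finite $K$ and the smooth subalgebra $A$ of a $C^*$-algebra, Chakraborty, Tang and Yao \cite[Theorem 1.2]{CTY} stated that
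\begin{equation}\label{eq:CTY}
\HH\Big(\big((A\otimes\C_n)\rtimes^\infty\R^n\big)\rtimes K\Big)\cong\HH(A\rtimes K).
\end{equation}
Here $\C_n$ is the complex Clifford algebra, and $\HH$ is any split-exact, diffotopy invariant functor which is stable under the smooth compact operators $\cK^\infty$.

For general Lie groups, the known results of this kind concern periodic cyclic homology. Nistor \cite{Ni} compared $\HP_\bullet(C_c^\infty(G,A))$ with $\HP_\bullet(C^\infty(K,A))$ for algebraic $G$, after localization at maximal ideals of class functions. Gastaldi \cite{Ga} has recently obtained from this a global isomorphism for almost connected $G$, after tensoring $A$ with a Schatten ideal carrying an action of $G$.

We prove the comparison in bivariant $K$-theory, for every almost connected Lie group and with the coefficients left unchanged. Call a functor \emph{admissible} if it is half-exact, diffotopy invariant and stable under the trace class operators (Definition \ref{def:adm}).

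\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
In both settings, for every admissible $\HH$ and $1\le r<\infty$, there is an isomorphism, natural in $A$ and $\HH$,
\[
\HH_\bullet(A\rtimes^rG)\cong\HH_\bullet\big((A\otimes\cS(\gk))\rtimes^rK\big).
\]
If $n=\dim G/K$ is even and $K$ preserves an orientation of $\gk$, then $\cS(\gk)$ may be replaced by $\C_n$. If the isotropy representation lifts to $\mathrm{Spin}^c(n)$, the right side is $\HH_{\bullet+n}(A\rtimes^rK)$.
\end{theorem}

By the Yoneda lemma, the two algebras are thus isomorphic in the trace class stable bivariant $K$-theory of \cite{CT,CMR}. In two cases we can pass to $r=\infty$.

\begin{theorem}[Corollary \ref{cor:HP}]\label{thm:B}
In setting (s),
\[
\HP_\bullet(A\rtimes^\infty G)\cong\HP_\bullet\big((A\otimes\cS(\gk))\rtimes^\infty K\big).
\]
\end{theorem}

\begin{theorem}[Theorem \ref{thm:vector}]\label{thm:C}
Let $K$ be a compact Lie group, and let $\R^n\rtimes K$ act smoothly and equicontinuously on a Fr\'echet algebra $A$. For admissible $\HH$ and $1\le r<\infty$,
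\[
\HH_\bullet\big(\cS(\R^n,A)\rtimes^rK\big)\cong\HH_\bullet\big((A\otimes\cS(\R^n))\rtimes^rK\big),
\]
where $\cS(\R^n,A)$ is the smooth crossed product and $\cS(\R^n)$ has the pointwise product.
\end{theorem}

For finite $K$ the index $r$ plays no role. We then obtain \eqref{eq:CTY} for admissible functors, with $\cS(\R^n)$ in place of the graded algebra $\C_n$, and with $\C_n$ itself in the oriented even-dimensional case. Admissibility is stronger than the hypothesis of \cite{CTY}, and some strengthening is unavoidable.

\begin{theorem}[Appendix \ref{app:counter}]\label{thm:D}
There is a split-exact, diffotopy invariant, $\cK^\infty$-stable functor $\HH$ on locally convex algebras with $\HH(\C)=0$ and $\HH(\cS(\R^2))\ne0$. For this functor \eqref{eq:CTY} fails with $A=\C$, $n=2$ and $K$ trivial.
\end{theorem}

The proof in \cite{CTY} breaks down at Lemma 4.2 of that paper. The symbol used there is $\chi(|\xi|)c(\xi)/|\xi|$, and for $n\ge2$ its first derivatives decay only like $|\xi|^{-1}$.

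The main step towards Theorem \ref{thm:A} is to show that a $G$-map which is an equivalence for $K$ is an equivalence for $G$. We reduce this to $GL_N(\C)$, pass to the Borel subgroup by Atiyah's splitting principle \cite{At}, and remove one affine line at a time. As in Lafforgue's work on the Bost conjecture \cite{La}, it is essential that non-unitary representations are allowed. The Dolbeault complex of a flag manifold becomes an equivariant Fredholm module when closed and coexact forms are given different Sobolev orders, a device modelled on \cite{HS}. Descent of this module loses derivatives, which is why $r$ is finite. We do not know whether Theorem \ref{thm:A} holds for $r=\infty$ in general. In particular, we make no claim about $C_c^\infty(G,A)$, the algebra of \cite{Ni,Ga}.

Section \ref{sec:prelim} sets up the framework, and Section \ref{sec:green} adapts Green's imprimitivity theorem to it. Theorems \ref{thm:A}--\ref{thm:C} are proved in Section \ref{sec:main}. In Section \ref{sec:rieffel} we show that admissible functors are invariant under Rieffel deformations with a compact symmetry group. Appendix \ref{app:psi} contains the pseudodifferential estimates, and Appendix \ref{app:counter} the counterexample.

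\section{Preliminaries}\label{sec:prelim}

We treat the two settings together. In (c), algebras are complete bornological algebras \cite[Chapter 2]{CMR}. In (s), they are Fr\'echet algebras, not necessarily locally multiplicatively convex, and groups, manifolds, actions on manifolds and sections of quotient maps are affine Nash, that is, smooth and semialgebraic \cite{AG}. Fr\'echet spaces carry the precompact bornology, and $\otimes$ is the completed projective tensor product. Algebras need not be unital.

\subsection{Admissible functors}
Let $Z$ be the algebra of smooth functions on $[0,1]$ whose derivatives of positive order vanish at the endpoints, and $S$ the ideal of functions vanishing there. Write $ZR=Z\otimes R$ and $SR=S\otimes R$. A smooth path is viewed as an element of $ZR$ through a fixed reparametrization. A diffotopy is a homomorphism into $ZR$. All extensions are assumed to have a bounded linear section.

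\begin{definition}\label{def:adm}
A functor $\HH$ from algebras to abelian groups is \emph{admissible} if it is diffotopy invariant, is half-exact on extensions, and inverts the map $R\to R\otimes\mathcal L^1$ given by a rank one projection in the trace class $\mathcal L^1$.
\end{definition}

Examples are periodic cyclic homology \cite[Chapter 4]{Me} and the functors $kk(D,-\otimes\mathcal L^1)$ of \cite{CT,CMR}. The groups $\HH_n(R)=\HH(S^nR)$ have long exact sequences for extensions and mapping cones \cite[Lemma 4.1.5]{CT}.

Let $V\ne0$ be a complete space with a bounded injection into a separable Hilbert space. The inner product makes $\cK_V=V\otimes\overline V$ an algebra. A unit vector $v\in V$ gives an idempotent $e=v\otimes\bar v$.

\begin{lemma}\label{lem:stab}
The map $R\to R\otimes\cK_V$, $x\mapsto x\otimes e$, induces an isomorphism on $\HH_\bullet$.
\end{lemma}
\begin{proof}
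We suppress $R$. It suffices to show that $j\colon\cK_V\to\mathcal L^1$ induces an isomorphism, and surjectivity is clear. Define isometries $V\to V\otimes V$ by $v\mapsto v\otimes v$ and $w\mapsto\cos t\,w\otimes v+\sin t\,v\otimes w$ for $w\perp v$. They give a diffotopy from the stabilization $\cK_V\to\cK_V\otimes\mathcal L^1$ to $x\mapsto e\otimes j(x)$. Hence $j_*$ is injective.
\end{proof}

So $\HH$ is stable under $M_n$ and $\cK^\infty$. Cuntz's Toeplitz argument \cite[Section 6]{Cu} then gives $\HH_{n+2}\cong\HH_n$, and we take $n\in\Z$. The next lemma also goes back to \cite{Cu}.

\begin{lemma}\label{lem:nil}
Let $\iota\colon J\to I$ be an injective homomorphism such that the product of $I$ is a bounded map $I\times I\to J$. Then $\iota$ induces an isomorphism on $\HH_\bullet$.
\end{lemma}
\begin{proof}
The paths $tx+y(t)$, with $x\in I$ and $y\in SJ$, form an extension of $I$ by $SJ$. It lies between the cone extensions of $J$ and of $I$. If $\partial$ is its boundary map, then $\partial\iota_*$ and $(S\iota)_*\partial$ are therefore bijective. Hence so are $\partial$ and $\iota_*$.
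\end{proof}

This proof uses only exact sequences and diffotopy invariance. It thus applies to an equivariant $\iota$ after tensoring with another algebra and taking crossed products.

\subsection{Towers and crossed products}
For a manifold $M$ let $\cF^r(M,E)=C^r_c(M,E)$ in (c). In (s), let $\cF^r(M,E)$ consist of the $C^r$ maps $f$ such that $Df$ is bounded for each Nash differential operator $D$ of order at most $r$.

To allow finite losses of derivatives we use \emph{towers} $\bA=(A_1\leftarrow A_2\leftarrow\cdots)$ of algebras, regarded as pro-objects. Thus a morphism $\bA\to\bB$ is represented by compatible homomorphisms $A_{r'}\to B_r$, with $r'$ depending on $r$. An algebra is a constant tower. Tensor products and extensions are taken levelwise. So is $\HH_\bullet$, which then has values in the abelian category of graded pro-abelian groups.

Put $\cF(M,\bA)=(\cF^r(M,A_r))_r$ and $\cF(M)=\cF(M,\C)$. There are isomorphisms of towers
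\begin{equation}\label{eq:kernel}
\cF(M)\otimes\bA\cong\cF(M,\bA),\qquad \cF(M,\cF(N,\bA))\cong\cF(M\times N,\bA).
\end{equation}
The second one only compares mixed and total orders of differentiation. For the first, a tubular neighbourhood exhibits $\cF^r(M,E)$ as a natural linear retract of some $\cF^r(\R^d,E)$. On $\R^d$, a periodic partition of unity and Fourier series give the inverse map $\cF^{r+d+1}(\R^d,E)\to\cF^r(\R^d)\otimes E$.

A \emph{$G$-tower} has compatible continuous actions on its levels, such that for each $r$ the orbit map $A_{r'}\to C^r(G,A_r)$ is defined and bounded for some $r'$. In (s) we also require polynomial growth: for each continuous seminorm $p$ on $A_r$ there are a continuous seminorm $q$ and a Nash function $w$ with $p(ga)\le w(g)q(a)$. The actions of Section \ref{sec:intro} give constant $G$-towers. Tensor products of $G$-towers are $G$-towers, and so is $\cF(M,\bA)$ for a $G$-manifold $M$. Linear sections of extensions need not be equivariant.

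The crossed product $\bA\rtimes G$ is $\cF(G,\bA)$ with the product
\[
(f*f')(g)=\int_Gf(h)\,h\big(f'(h^{-1}g)\big)\,dh,
\]
where $dh$ is a left Haar measure. By \eqref{eq:kernel}, tensor factors with trivial action can be pulled out of it, and crossed products by $G\times G'$ or $\R^n\rtimes K$ can be taken in stages.

\begin{lemma}\label{lem:r}
For $A$ as in Section \ref{sec:intro} and $1\le r<\infty$, the inclusion $A\rtimes^{r+1}G\to A\rtimes^rG$ induces an isomorphism on $\HH_\bullet$.
\end{lemma}
\begin{proof}
A left invariant vector field $X$ satisfies $X(f*f')(g)=\int f(gh)\,gh\big((Xf')(h^{-1})\big)\,dh$. Since the action is smooth, this can be differentiated $r$ more times. Apply Lemma \ref{lem:nil}.
\end{proof}

\subsection{Notations}
Fix an admissible $\HH$ and put $\E^G(\bA)=\HH_\bullet(\bA\rtimes G)$. By Lemma \ref{lem:r}, $\E^G(A)$ is the constant pro-group $\HH_\bullet(A\rtimes^rG)$. In the following list $\bA$ runs through all $G$-towers.
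\begin{itemize}
\item $\bD$ is \emph{$G$-acyclic} if $\E^G(\bA\otimes\bD)=0$.
\item A morphism is a \emph{$G$-equivalence} if it induces isomorphisms on $\E^G(\bA\otimes-)$, that is, if its mapping cone is $G$-acyclic.
\item $\bD\sim_G\bD'$ means that $\E^G(\bA\otimes\bD)\cong\E^G(\bA\otimes\bD')$ naturally in $\bA$.
\item An invariant idempotent $e$ of $\bD$ induces $e_*\colon\E^G(\bA)\to\E^G(\bA\otimes\bD)$.
\end{itemize}
All our isomorphisms are composed of induced maps, boundary maps and their inverses. They are therefore natural in $\HH$ as well.

\begin{lemma}\label{lem:inner}
Let $U$ be a representation of $G$ on a Hilbert space, not necessarily unitary. Let $\mathbf V$ be a decreasing tower of spaces as in Lemma \ref{lem:stab}, with nonzero intersection. Suppose that $U$ and $(U^*)^{-1}$ act on $\mathbf V$ with the regularity required of a $G$-tower. Then $\cK_{\mathbf V}\sim_G\C$.
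\end{lemma}
\begin{proof}
The map $f(g)\mapsto f(g)U_g$ is an isomorphism of towers $(\bA\otimes\cK_{\mathbf V})\rtimes G\to(\bA\rtimes G)\otimes\cK_{\mathbf V}$. Apply Lemma \ref{lem:stab}.
\end{proof}

\section{The imprimitivity theorem}\label{sec:green}

The following is the form of Green's theorem \cite{Green} that we need. For a version in periodic cyclic homology see \cite{Ga}.

\begin{theorem}\label{thm:green}
Let $L\subset G$ be a closed subgroup, $X=G/L$, and $\bA$ a $G$-tower.
\begin{enumerate}
\item Suppose that $G\to X$ has a section. If $M\to X$ is a $G$-map with fibre $\Sigma$ over the base point, then $\E^G(\cF(M,\bA))\cong\E^L(\cF(\Sigma,\bA))$ naturally.
\item If $X$ is compact, then $\E^G(\cF(X,\bA))$ is a retract of $\E^L(\bA)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $s$ be a section. In the coordinates $h=l\,s(y)^{-1}$, Haar measure is $dl\,d\mu(y)$ for a positive density $\mu$ on $X$. For $f\in\cF(G\times M,\bA)$ put
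\[
k_f(x,y)(l,\sigma)=s(x)^{-1}\Big(f\big(s(x)\,l\,s(y)^{-1},\,s(x)\sigma\big)\Big).
\]
This is an isomorphism onto $\cF(X\times X\times L\times\Sigma,\bA)$. Substituting $h=s(x)\,l\,s(y)^{-1}$ in the convolution gives
\[
k_{f*f'}(x,z)=\int_Xk_f(x,y)*k_{f'}(y,z)\,d\mu(y).
\]
So $\cF(M,\bA)\rtimes G\cong\cK_{\cF(X)}\otimes(\cF(\Sigma,\bA)\rtimes L)$, and Lemma \ref{lem:stab} applies.

(2) Let $\bR=\cF(X,\bA)\rtimes G$. Cover $X$ by open sets $X_1,\dots,X_n$ with local sections, and choose real $\psi_i\in C_c^\infty(X_i)$ with $\sum\psi_i^2=1$. Let $X'$ be the disjoint union of the $X_i$. The formula above embeds $\cK_{\cF(X')}\otimes(\bA\rtimes L)$ in $M_n(\bR)$, and the homomorphism $f\mapsto(\psi_if\psi_j)_{ij}$ factors through this embedding. In $M_{n+1}(\bR)$ this homomorphism is diffotopic to a corner embedding, by means of the vectors $(\cos t,\psi_1\sin t,\dots,\psi_n\sin t)$.
\end{proof}

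Given a homomorphism $\rho\colon G\to\Gamma$, let $G\times\Gamma$ act on $\Gamma$ by $x\mapsto\rho(g)x\gamma^{-1}$. A $G$-tower $\bA$ then yields a $\Gamma$-tower $\widetilde\bA=\cF(\Gamma,\bA)\rtimes G$.

\begin{corollary}\label{cor:transfer}
For every $\Gamma$-tower $\bD$ we have $\E^\Gamma(\widetilde\bA\otimes\bD)\cong\E^G(\bA\otimes\rho^*\bD)$. In particular, $\rho^*$ takes $\Gamma$-acyclic towers to $G$-acyclic ones.
\end{corollary}
\begin{proof}
The left side is $\E^{G\times\Gamma}(\cF(\Gamma,\bA\otimes\bD))$. Apply Theorem \ref{thm:green}(1) to the graph of $\rho$, with the section $x\mapsto(1,x^{-1})$.
\end{proof}

\section{The Connes--Thom isomorphism for Lie groups}\label{sec:main}

By Lemma \ref{lem:r}, Theorem \ref{thm:A} is the case of constant towers in the following statement.

\begin{theorem}\label{thm:main}
Let $G$ and $K$ be as in Section \ref{sec:intro}, and $n=\dim G/K$. For $G$-towers $\bA$ there is a natural isomorphism
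\[
\E^G(\bA)\cong\E^K\big(\bA\otimes\cS(\gk)\big).
\]
If $\gk$ is oriented and $n$ is even, then $\cS(\gk)\sim_K\C_n$. If $\gk$ is $\mathrm{Spin}^c$, then $\cS(\gk)\sim_KS^n\C$.
\end{theorem}

\subsection{A Dirac element}
Let $G$ act holomorphically on a compact complex manifold $Y$ and on holomorphic vector bundles $W_0,W_1$ over it. Put $W=W_0\oplus W_1$, with projections $e_0,e_1$, and assume that
\begin{equation}\label{eq:coh}
H^*(Y,W)=H^0(Y,W_0)=\C,\quad\text{with the trivial action.}
\end{equation}
In (s) this action need not be Nash. We only ask that the norm of $g$ on each $C^r$ space and each Sobolev space of sections be bounded by a Nash function of $g$. Let $\bB=(C^r(Y,\End W))_r$.

\begin{proposition}\label{prop:dirac}
There is an extension of $G$-towers $0\to S\bI\to\bT\to\bB\to0$ with $\bI\sim_G\C$, whose boundary map $\delta\colon\E^G(\bA\otimes\bB)\to\E^G(\bA)$ satisfies $\delta e_{0*}=1$ and $\delta e_{1*}=0$.
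\end{proposition}

Choose Hermitian metrics with $W_0\perp W_1$; they need not be invariant. Let $U$ be the representation of $G$ on the spaces $\Omega^k$ of $W$-valued $(0,k)$-forms, and write $g(T)=U_gTU_g^{-1}$. Let $P$ be the orthogonal projection onto $\ker\db$, let $Q=1-P$, and let $\Pi$ be the harmonic projection. By \eqref{eq:coh}, $\Pi$ has rank one and is the part of $P$ in degree $0$. With $\Delta$ the Dolbeault Laplacian, the operator $h=\db^*(\Delta+\Pi)^{-1}$ satisfies
\[
h\db=Q,\qquad\db h=P-\Pi.
\]
Put $F=\db+h$, so that $F^2=1-\Pi$.

Give $Q\Omega^k$ the weight $-k/2$ and $P\Omega^k$ the weight $-(k+1)/2$. Complete each summand of weight $w$ in the Sobolev norm of order $s+w$ defined by $1+\Delta$, and let $\cH^s$ be the direct sum. Since $QU_gP=0$, each $U_g$ is bounded on $\cH^s$. Let $\Psi^{(j)}$ be the Fr\'echet space of pseudodifferential operators of type $(1,0)$ whose block from a summand of weight $w$ to one of weight $w'$ has order at most $w-w'-j/2$. These operators map $\cH^s$ to $\cH^{s+j/2}$.

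\begin{lemma}\label{lem:psi}
\begin{enumerate}
\item Conjugation by $U$ is a smooth action on each $\Psi^{(j)}$.
\item $F\in\Psi^{(0)}$. The maps $b\mapsto b$ and $b\mapsto[F,b]$ are continuous from $C^\infty(Y,\End W)$ to $\Psi^{(0)}$ and $\Psi^{(1)}$ respectively.
\item The maps $g\mapsto g(F)-F$ and $g\mapsto Pg(Q)$ are smooth with values in $\Psi^{(1)}$.
\end{enumerate}
\end{lemma}

The lemma is proved in Appendix \ref{app:psi}.

\begin{proof}[Proof of Proposition \ref{prop:dirac}]
Consider the Banach algebra of operators on $\cH^{-r}$ which map $\cH^s$ to $\cH^{\min(s+j/2,\,r)}$ for all $s\in\frac12\Z$ with $|s|\le r$. Let $I_r^{(j)}$ be its algebra of $C^r$ vectors under conjugation by $U$, and put $\bI=(I_r^{(1)})_r$. Since $I_r^{(j)}I_r^{(k)}\subset I_r^{(j+k)}$, repeated use of Lemma \ref{lem:nil} at each level shows that $(I_r^{(4r)})_r\to\bI$ is a $G$-equivalence. Now $I_r^{(4r)}$ consists of the $C^r$ vectors among the operators $\cH^{-r}\to\cH^r$. For large $d$ the inclusion $\cH^{s+d}\to\cH^s$ is nuclear, and $g\mapsto U_g$ is $C^r$ in the operator norm between these spaces. Hence $(I_r^{(4r)})_r\cong(\cK_{\cH^r})_r$, and $\bI\sim_G\C$ by Lemma \ref{lem:inner}.

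Let $\epsilon$ be the grading by form degree, and put
\[
\Theta(t)=\tfrac12(1+\epsilon\cos\pi t+F\sin\pi t).
\]
By Lemma \ref{lem:psi}, the paths $\Theta^2-\Theta$, $[\Theta,b]$ and $g(\Theta)-\Theta$ lie in $S\Psi^{(1)}$. Moreover $\Psi^{(j)}$ maps continuously to the Banach space $I_r^{(j)}$. So the maps in Lemma \ref{lem:psi}(2), viewed with values in $I_r^{(0)}$ and $I_r^{(1)}$, extend to $C^{r'}$ sections for some $r'$. After reindexing $\bB$, we obtain the required extension
\[
\bT=\{(b,\Theta b+x):b\in\bB,\ x\in S\bI\}.
\]

The map $\delta e_{i*}$ is the boundary map of the extension $\C\,\Theta e_i\oplus S\bI$ of $\C$. To compute it, we deform $U$ through the triangular representations
\[
U_g^\tau=U_g-(1-\tau)PU_gQ=\big(1-(1-\tau)Pg(Q)\big)U_g,\qquad0\le\tau\le1.
\]
By Lemma \ref{lem:psi}(3), they define an action on $Z\bI$ for which $\Theta e_i$ is invariant modulo $SZ\bI$. The first paragraph applies to this family. It identifies $\E^G(\bA\otimes Z\bI)$ with $\E^G(Z\bA)$, compatibly with evaluation at $\tau=0$ and $\tau=1$. We may therefore compute the boundary map with $U^0$ in place of $U$.

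The representation $U^0$ commutes with $\db$, $P$ and $Q$, hence with $h$ and $\Theta$, and $\Pi U^0_g=\Pi$. So $\Theta e_1$ is an invariant idempotent, the extension for $e_1$ splits, and $\delta e_{1*}=0$. For $e_0$ we have the orthogonal decomposition $\Theta e_0=\Theta(e_0-\Pi)+\cos^2(\pi t/2)\,\Pi$, whose first term is an invariant idempotent. The homomorphism
\[
f\longmapsto f(0)\,\Theta(e_0-\Pi)+f\,\Pi\qquad(f\in Z,\ f(1)=0)
\]
maps the cone extension of $\C$ to our extension. On ideals it is stabilization by $\Pi$. Thus $\delta e_{0*}=1$, up to a universal sign which we absorb in $\delta$.
\end{proof}

\subsection{Equivariant Bott periodicity}\label{subsec:bott}
For a Euclidean space $V$, let $\cD(V)$ be the algebra of smooth functions supported in the closed unit ball. The map $v\mapsto v/\sqrt{1+|v|^2}$ gives an $O(V)$-isomorphism $\cD(V)\cong\cS(V)$. Dilations show that $\cD(V\oplus V')\subset\cD(V)\otimes\cD(V')$ is an equivariant diffotopy equivalence.

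Let $G$ act on $V=\C^m$ by complex affine maps. Take
\[
Y=\mathbb P(V\oplus\C),\qquad W=\bigoplus_{k=0}^m\Lambda^kV^*\otimes\mathcal O(-k),
\]
with $W_0$ and $W_1$ the even and odd parts. Condition \eqref{eq:coh} holds because $\mathcal O(-k)$ has no cohomology for $1\le k\le m$. Over $V\subset Y$, the invariant section $(v,1)$ of $\mathcal O(-1)$ identifies $W$ with $V\times\Lambda V^*$. So $\bJ=\mathcal E(V)\otimes\End\Lambda V^*$ maps to $\bB$, for $\mathcal E=\cF$ or $\cD$.

Suppose now that the action is linear and unitary. Give $\mathcal O(-1)$ a $U(m)$-invariant metric in which $(v,1)$ has length one for $|v|\le1$. The map $\mathcal O(-1)\to V$ defines a Koszul differential on $W$, which is exact away from $0\in V$. Adding its adjoint and normalizing, we get an odd invariant involution $c$ of $W$ over $Y\setminus\{0\}$. Choose a smooth radial function $\vartheta$ which is $0$ near the origin and $\pi$ outside the unit ball. Then
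\[
p=\tfrac12\big(1+(e_0-e_1)\cos\vartheta+c\sin\vartheta\big)
\]
is an invariant idempotent with $p-e_1\in\bJ$. The split extension $\bJ+\C e_1$ gives the Bott map
\[
\beta=p_*-e_{1*}\colon\E^G(\bA)\to\E^G(\bA\otimes\bJ).
\]
Scaling $\vartheta$ to zero joins $p$ to $e_0$ in $\bB$. Hence $\delta\beta=1$ by Proposition \ref{prop:dirac}.

Rotations of $C^r$ functions are only finitely differentiable in the parameter. We deal with this by a variant of Kasparov's homotopy argument \cite{Ka80}; compare \cite[Theorem 4.2.1]{CT}.

\begin{lemma}\label{lem:homotopy}
Let $\mathbf C=(C^r[0,1])_r$. The evaluations at $0$ and $1$ agree on $\E^G(\bA\otimes\mathbf C)$.
\end{lemma}
\begin{proof}
Take $V=\C$ with the trivial action. For $j=0,1$ let $p_j(z)=p(z-3j)$, and let $J_j$ be the smooth sections of $\End W$ supported in the disc $|z-3j|\le1$. Choose a smooth $\kappa\colon Y\to[0,1]$ equal to $j$ on that disc. Define homomorphisms $\mathbf C\to\bB$ by $\phi_j(f)=(f\circ\kappa)p_j$ and $\psi(f)=(f\circ\kappa)e_1$.

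Form the split extension $J_j\oplus\mathbf C$ in which $f$ multiplies $J_j$ by $f(j)e_1$. It has the sections $f\mapsto(f(j)(p_j-e_1),f)$ and $f\mapsto(0,f)$, and the difference of the maps they induce factors through $\E^G(\bA\otimes J_j)$. The homomorphisms $(x,f)\mapsto x+\psi(f)$ and $(x,f)\mapsto x+f(j)e_1$ into $\bB$ agree on $J_j$. Therefore
\[
\phi_{j*}-\psi_*=(p_{j*}-e_{1*})\ev_{j*},\qquad\text{and so}\qquad\ev_{j*}=\delta(\phi_{j*}-\psi_*).
\]
Translating $p$ gives a diffotopy from $\phi_0$ to $\phi_1$.
\end{proof}

\begin{theorem}\label{thm:bott}
\begin{enumerate}
\item For a unitary representation $V$, the maps $\beta$ and $\delta$ are inverse to each other. In particular $\cS(V)\sim_G\cF(V)\sim_G\C$.
\item For a real orthogonal representation $V$, the inclusion $\iota\colon\cD(V)\to\cF(V)$ is a $G$-equivalence.
\end{enumerate}
\end{theorem}
For trivial $G$, compare Grensing's periodicity theorem \cite{Gr}.
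\begin{proof}
(1) We use Atiyah's rotation trick \cite{At}. The flips of $V\oplus V$ and $\Lambda V^*\otimes\Lambda V^*$ are joined to the identity by paths of unitaries commuting with $G$. By Lemma \ref{lem:homotopy}, the flip therefore acts trivially on $\E^G(\bA\otimes\bJ\otimes\bJ)$. Since $\delta$ is natural in $\bA$, we have $\beta_{\bA}\delta_{\bA}=\delta_{\bA\otimes\bJ}\circ\mathrm{flip}_*\circ\beta_{\bA\otimes\bJ}=1$. Lemma \ref{lem:inner} removes the factor $\End\Lambda V^*$.

(2) For complex $V$ this follows from (1), since $\iota$ intertwines the Bott maps. In general, apply that case to $V\otimes\C$. Then $\iota\otimes\iota=(1\otimes\iota)(\iota\otimes1)$ is an equivalence. So $\iota$ induces injections with coefficients $\bA\otimes\cD(V)$, and surjections with coefficients $\bA\otimes\cF(V)$. Replace $\bA$ by $\bA\otimes\cD(V)$ and by $\bA\otimes\cF(V)$ respectively, and use (1) for $V\otimes\C$.
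\end{proof}

\subsection{Reduction to subgroups}
Call a closed subgroup $L\subset G$ \emph{detecting} if every $L$-acyclic $G$-tower is $G$-acyclic. This relation is transitive. Since $L$-acyclicity passes to tensor products, it suffices to check that $\E^G(\bA)=0$ for every $L$-acyclic $\bA$.

\begin{lemma}\label{lem:flag}
If $Y=G/L$ is a complex flag manifold on which $G$ acts holomorphically, then $L$ is detecting.
\end{lemma}
\begin{proof}
We have $H^*(Y,\mathcal O)=\C$. Proposition \ref{prop:dirac}, with $W_0=\mathcal O$ and $W_1=0$, makes $\E^G(\bA)$ a retract of $\E^G(\cF(Y,\bA))$. Apply Theorem \ref{thm:green}(2).
\end{proof}

\begin{lemma}\label{lem:line}
Let $G$ act on $\C$ by $z\mapsto a_gz+b_g$, let $L$ be the stabilizer of $0$, and assume that $G\to G/L$ has a section. Then $L$ is detecting in each of these cases:
\begin{enumerate}
\item $|a_g|=1$ and the action is transitive;
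\item $a_g=1$ and $b_g=\log\chi(g)$ for a surjective homomorphism $\chi\colon G\to\R_{>0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use $Y=\mathbb P^1$, $W$ and $\bJ=\cF(\C)\otimes M_2$ from Section \ref{subsec:bott}. In case (2) of setting (s), we define $\cF(\C)$ by identifying $\C$ with $\R_{>0}^2$ through $x+iy\mapsto(e^x,e^y)$, which makes the action Nash. Its elements then decay faster than any exponential. In all cases $\bJ$ is an ideal of $\bB$. Let $\bA$ be $L$-acyclic. Then $\E^G(\bA\otimes\bJ)=0$ by Theorem \ref{thm:green}(1). We shall deduce that $e_{0*}=e_{1*}$. Applying $\delta$ then gives $\E^G(\bA)=0$.

In the trivialization over $\C$, the Koszul map $v'\colon W_1\to W_0$ is multiplication by $z$. Let $v\colon W_0\to W_1$ be a smooth bundle map which is inverse to it for $|z|\ge1$. Choose a smooth function $\kappa$ equal to $0$ on $[0,4]$ and to $1$ on $[9,\infty]$, and put
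\[
\ell(g)(z)=-\kappa\Big(\frac{|z|^2}{1+|b_g|^2}\Big)\log\Big(1-\frac{b_g}z\Big)\in C^\infty(Y).
\]
Write $\equiv$ for equality outside a disc of radius $C(1+|b_g|+|b_h|)$, with $C$ an absolute constant. Since $g(v)\equiv1/(z-b_g)$, we have
\[
g(v)\equiv e^{\ell(g)}v,\qquad g(v')\equiv e^{-\ell(g)}v',\qquad\ell(gh)\equiv\ell(g)+g(\ell(h)).
\]
For the last relation, note that both sides vanish at infinity and have the same exponential. With $\theta=\pi t/2$, put
\[
x_t=e_0\cos\theta+v\sin\theta,\qquad y_t=e_0\cos\theta+v'\sin\theta,\qquad m'_t(g)=e^{t\ell(g)}x_t\,g(y_t).
\]
Then $y_tx_t\equiv e_0$, $m'_0(g)=e_0$ and $m'_1(g)\equiv e_1$. Hence $m_t=m'_t+t(e_1-m'_1)$ satisfies
\[
m_0=e_0,\qquad m_1=e_1,\qquad\omega_t(g,h):=m_t(g)\,g(m_t(h))-m_t(gh)\equiv0.
\]
All derivatives of $m$ and $\omega$, in $t$, on $Y$, and along left invariant vector fields, are bounded by polynomials in $|b_g|+|b_h|$. Together with the bound on the support, this shows that $\omega$ is a smooth map into each level of $S\bJ$, of polynomial growth in (s).

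Let $\bR$, $\bR'$ and $\bR''$ be the crossed products of $\bA$, $\bA\otimes\bB$ and $\bA\otimes\bJ$. By \eqref{eq:kernel} we may represent the last two by $A_r$-valued sections, so that $\bR''$ is levelwise an ideal of $\bR'$. The linear map $\phi\colon\bR\to Z\bR'$, $\phi(f)(g)=f(g)\otimes m(g)$, satisfies
\[
\big(\phi(f)*\phi(f')-\phi(f*f')\big)(g)=\int_Gf(h)\,h\big(f'(h^{-1}g)\big)\otimes\omega(h,h^{-1}g)\,dh.
\]
It is thus multiplicative modulo $S\bR''$. The pairs $(f,\phi(f)+x)$ with $x\in S\bR''$ form an extension of $\bR$ by $S\bR''$. Its quotient map $q$ induces an isomorphism, because $\HH_\bullet(\bR'')=0$. The second coordinate is a diffotopy from $e_0\circ q$ to $e_1\circ q$. Hence $e_{0*}=e_{1*}$.
\end{proof}

\begin{proposition}\label{prop:torus}
The diagonal torus $T=U(1)^N$ is detecting in $\Gamma=GL_N(\C)$.
\end{proposition}
\begin{proof}
The upper triangular group is detecting by Lemma \ref{lem:flag}. Impose the conditions $|g_{ii}|=1$ one at a time, using Lemma \ref{lem:line}(2) with diagonal sections. Then impose the conditions $g_{ij}=0$ one at a time, in order of increasing $j-i>0$. At each such stage $(gh)_{ij}=g_{ii}h_{ij}+g_{ij}h_{jj}$. So $z\mapsto(g_{ii}z+g_{ij})/g_{jj}$ is an action as in Lemma \ref{lem:line}(1), with stabilizer $\{g_{ij}=0\}$ and section $z\mapsto1+zE_{ij}$.
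\end{proof}

\subsection{Proof of the main theorem}
Let $\fh$ be the space of Hermitian $N\times N$ matrices and $\cP\subset\fh$ the positive definite cone. The group $\Gamma=GL_N(\C)$ acts on both, and on $M_N(\C)$, by $y\mapsto\gamma y\gamma^*$. Call a pair $L\subset G$ \emph{elementary} if $G\to X=G/L$ has a section and one of the following holds.
\begin{itemize}
\item \emph{Euclidean type.} $X=\R^{N-1}$, with base point $0$, and $G$ acts by isometries. We write $\rho\colon G\to\Gamma$ for the corresponding action on the vectors $(x,1)$.
\item \emph{Reductive type.} There is a homomorphism $\rho\colon G\to\Gamma$ with $L=\rho^{-1}(U(N))$, whose image is closed and self-adjoint with Cartan decomposition $\exp(\fp)\rho(L)$, where $\fp\subset\fh$. Then $X=\exp\fp\subset\cP$.
\end{itemize}

\begin{lemma}\label{lem:slice}
For an elementary pair there is a smooth $G$-map $\pi\colon\cP\to X$, which is Nash in (s). In the reductive case, $y\mapsto y-y^{-1}$ identifies $\pi^{-1}(1)$ with $\fp^\perp\subset\fh$.
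\end{lemma}
\begin{proof}
In the Euclidean case let $\pi(y)$ be the point $x$ minimizing $\langle y^{-1}(x,1),(x,1)\rangle$. In the reductive case consider the proper function $\varphi_y(x)=\tr(x^{-1}y)+\tr(y^{-1}x)$ on $X$. It is invariant under the simultaneous action on $x$ and $y$. For $0\ne\xi\in\fp$,
\[
\frac{d^2}{dt^2}\varphi_y(e^{t\xi})=\tr(\xi^2e^{-t\xi}y)+\tr(y^{-1}\xi^2e^{t\xi})>0.
\]
Any two points of $X$ lie on a translate of such a curve. So $\varphi_y$ has a unique critical point $\pi(y)$, and it is nondegenerate. Thus $\pi$ is smooth, and it is semialgebraic in (s). Finally, $\pi(y)=1$ exactly when $\tr(\xi(y-y^{-1}))=0$ for all $\xi\in\fp$, and $y\mapsto y-y^{-1}$ is a $U(N)$-equivariant Nash diffeomorphism $\cP\to\fh$.
\end{proof}

\begin{proposition}\label{prop:step}
If $L\subset G$ is elementary, then $L$ is detecting, and there is a natural isomorphism $\E^G(\bA)\cong\E^L(\bA\otimes\cS(\mathfrak g/\mathfrak l))$.
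\end{proposition}
\begin{proof}
The map $\Gamma\to X$, $\gamma\mapsto\pi(\gamma\gamma^*)$, is $G$-equivariant and right $T$-invariant. Let $\Sigma$ be its fibre. If $\bA$ is $L$-acyclic and $\bD$ is any $T$-tower, Theorem \ref{thm:green}(1) gives
\[
\E^T(\widetilde\bA\otimes\bD)=\E^{G\times T}\big(\cF(\Gamma,\bA\otimes\bD)\big)\cong\E^L\big(\bA\otimes(\cF(\Sigma,\bD)\rtimes T)\big)=0.
\]
So $\widetilde\bA$ is $\Gamma$-acyclic by Proposition \ref{prop:torus}, and $\E^G(\bA)=0$ by Corollary \ref{cor:transfer}. This proves that $L$ is detecting.

In the Euclidean case let $M=V=X\otimes\C$. In the reductive case let $V=M_N(\C)$ and $M=\fh+i\cP$. Then $G$ acts on $V$ by complex affine maps, $L$ acts unitarily, and $M$ is an invariant open subset. Pull the extension of Proposition \ref{prop:dirac} back to $\bJ=\cF(V)\otimes\End\Lambda V^*$. By Theorem \ref{thm:bott}(1) its middle term is $L$-acyclic, hence $G$-acyclic. Therefore $\cF(V)\sim_G\C$.

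Next, $\cF(M)\to\cF(V)$ is an $L$-equivalence, hence a $G$-equivalence. Only the reductive case needs proof. Let $j\colon\fh\to\cP\subset\fh$ be the inverse of $y\mapsto y-y^{-1}$. The equivariant open embeddings $j_t(v)=t+(j(tv)-1)/t$ join $j$ to $v\mapsto v/2$. So the composite
\[
\cD(\fh)\subset\cF(\fh)\xrightarrow[\cong]{\ j_*\ }\cF(\cP)\longrightarrow\cF(\fh)
\]
is diffotopic to the inclusion. By Theorem \ref{thm:bott}(2), the last arrow is an $L$-equivalence. Now tensor with $\cF(\fh)$.

Finally, map $M$ to $X$ by the real part in the Euclidean case, and by $x+iy\mapsto\pi(y)$ in the reductive case. The fibre $\Sigma'$ is $L$-isomorphic to $\mathfrak g/\mathfrak l$ in the first case, and to $\fh\oplus\fp^\perp\cong\mathfrak g/\mathfrak l\oplus(\fp^\perp\otimes\C)$ in the second. Theorems \ref{thm:green}(1) and \ref{thm:bott} give
\[
\E^G(\bA)\cong\E^G(\cF(M,\bA))\cong\E^L(\cF(\Sigma',\bA))\cong\E^L\big(\bA\otimes\cS(\mathfrak g/\mathfrak l)\big).\qedhere
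\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that a noncompact $G$ has an elementary pair $L\subset G$ with $\dim L<\dim G$.

In (c) we use induction on $\dim G$. If $\mathfrak g$ is semisimple, then $\operatorname{Ad}(G)$ is an open subgroup of $\operatorname{Aut}(\mathfrak g)$, and it is noncompact by Weyl's theorem. A Cartan involution gives a pair of reductive type. Otherwise $G$ has a closed connected abelian normal subgroup $B\ne1$. If $G/B$ is noncompact, pull back a pair for $G/B$. If $G/B$ is compact, divide $G$ by the maximal torus of $B$. The quotient is an extension of a compact group by a nonzero vector group. Such an extension splits \cite[Chapter III]{Ho}, which gives a pair of Euclidean type. Sections exist because $X$ is contractible.

In (s), take a Levi decomposition $G=B\rtimes R$, with $B$ unipotent and $R$ reductive. By \cite{Mo}, $R$ can be realized as a self-adjoint matrix group. If $R$ is noncompact, $G\to R$ gives a pair of reductive type, with section $x\mapsto x^{1/2}$. If $R$ is compact, the action on $B/[B,B]$ gives a pair of Euclidean type. A section is obtained by exponentiating a linear complement to $[\mathfrak b,\mathfrak b]$.

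The group $K$ fixes a point of $\cP$, and hence a point of $X$ by Lemma \ref{lem:slice}. After conjugating the pair we may assume $K\subset L$. Since $X$ is contractible, $L$ has finitely many components, and $K$ is maximal compact in $L$. Proposition \ref{prop:step} and induction on the dimension now prove the first assertion, because $\gk\cong\mathfrak g/\mathfrak l\oplus\mathfrak l/\mathfrak k$ as representations of $K$.

Suppose that $V=\gk$ is oriented of dimension $n=2m$, and identify it with $\C^m$. Then $\End\Lambda V^*\cong\C_n$ as $U(m)$-algebras. Under this isomorphism $e_0-e_1$ is a chirality element, and $c(v)=v/|v|$ on the unit ball. So $SO(n)$ acts on $J=\cD(V)\otimes\C_n$ and fixes $p$ and $e_1$. The map $\beta$ is invertible for all coefficients exactly when the homomorphism
\[
\C^2\to M_2(J+\C e_1),\qquad(\lambda,\mu)\mapsto\operatorname{diag}(\lambda p,\mu e_1),
\]
is an equivalence. This holds for $U(m)$ by Theorem \ref{thm:bott}. It follows for $SO(n)$ by Lemma \ref{lem:flag}, since $SO(2m)/U(m)$ is a flag manifold, and then for $K$ by Corollary \ref{cor:transfer}. Thus $\cS(V)\otimes\C_n\sim_K\C$. Tensoring with $\cS(V)$ gives $\C_n\sim_K\cS(V)$.

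In the $\mathrm{Spin}^c$ case with $n$ even, $K$ acts on $\C_n$ through a representation on spinors, so $\C_n\sim_K\C$ by Lemma \ref{lem:inner}. For odd $n$, apply this to $V\oplus\R$ and use $\cS(\R)\cong S$.
\end{proof}

\subsection{Smooth crossed products}
For the rest of this section and in Section \ref{sec:rieffel} we work in setting (s).

\begin{corollary}\label{cor:HP}
The inclusion $A\rtimes^\infty G\to A\rtimes^1G$ induces an isomorphism on $\HP_\bullet$. Hence all assertions of Theorem \ref{thm:A} hold for $\HP_\bullet$ with $r=\infty$.
\end{corollary}
\begin{proof}
Let $C_r$ be the periodic cyclic complex of $A\rtimes^rG$. It is a countable product of tensor powers, hence a Fr\'echet space. The algebra $A\rtimes^\infty G$ is the projective limit of the $A\rtimes^rG$ and is dense in each of them. The projective tensor product commutes with such limits. So $C_\infty=\varprojlim C_r$, and the transition maps have dense range. By the Mittag-Leffler theorem the sequence
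\[
0\longrightarrow C_\infty\longrightarrow\prod_{r<\infty}C_r\xrightarrow{\ 1-\mathrm{shift}\ }\prod_{r<\infty}C_r\longrightarrow0
\]
is exact. The transition maps are quasi-isomorphisms by Lemma \ref{lem:r}, and therefore so is $C_\infty\to C_1$. Apply this to $G$ and to $K$.
\end{proof}

For vector groups, a computation in the manner of Takesaki--Takai duality gives full smoothness for every admissible functor.

\begin{theorem}\label{thm:vector}
Let $V$ be an orthogonal representation of a compact Lie group $K$. Let $V\rtimes K$ act smoothly and equicontinuously on a Fr\'echet algebra $A$. Then $A\rtimes^\infty V\sim_KA\otimes\cS(V)$.
\end{theorem}
\begin{proof}
Let $\alpha$ be the action of $V$, and put $\widehat A=A\rtimes^\infty V$. The dual action $(\xi f)(v)=e^{i\xi(v)}f(v)$ makes $\widehat A$ a constant $(V^*\rtimes K)$-tower. Theorem \ref{thm:main}, applied to its tensor products with $K$-towers, gives
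\[
\widehat A\rtimes V^*\sim_K\widehat A\otimes\cS(V).
\]

We claim that the $K$-tower on the left does not depend on $\alpha$. Take the Fourier transform in the variable $\xi\in V^*$. As a tower of spaces, $\widehat A\rtimes V^*$ becomes $(\mathcal C_r)_r$, where $\mathcal C_r$ consists of the smooth maps $k\colon V\times V\to A$ such that $(1+|x|)^r(1+|v|)^j\partial^\gamma k(x,v)$ is bounded for all $j$ and $\gamma$. The product becomes
\[
(k*k')(x,v)=\int_Vk(x+v-w,w)\,\alpha_w\big(k'(x,v-w)\big)\,dw.
\]
Since $\alpha$ is smooth and equicontinuous, $k(x,v)\mapsto\alpha_{-x-v}(k(x,v))$ is a $K$-equivariant linear automorphism of each $\mathcal C_r$. It carries this product to the one for the trivial action, which proves the claim.

For the trivial action, $\widehat A\cong A\otimes\cS(V)$. Hence in general $\widehat A\otimes\cS(V)\sim_KA\otimes\cS(V)\otimes\cS(V)$. Tensor once more with $\cS(V)$, and apply Theorem \ref{thm:bott}(1) to $V\otimes\C$.
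\end{proof}

\section{Application to strict deformation quantization}\label{sec:rieffel}

Let $V$, $K$ and $A$ be as in Theorem \ref{thm:vector}, and let $J$ be a skew-symmetric operator on $V$ commuting with $K$. Rieffel's deformation $A_J$ \cite{Ri} is the space $A$ with the product
\[
a\times_Jb=\int_{V\times V}\alpha_{Jx}(a)\,\alpha_y(b)\,e^{2\pi i\,x\cdot y}\,dx\,dy.
\]
It carries the same action of $V\rtimes K$. The following invariance was proved for $C^*$-algebra $K$-theory in \cite{TY}, and stated for $\HP_\bullet$ and finite $K$ in \cite[Theorem 1.3]{CTY}.

\begin{corollary}
For every admissible $\HH$ and $1\le r<\infty$ we have $\HH_\bullet(A_J\rtimes^rK)\cong\HH_\bullet(A\rtimes^rK)$. For $\HP_\bullet$ this also holds with $r=\infty$.
\end{corollary}
\begin{proof}
By Neshveyev \cite[Theorem 1.1]{Ne}, the map given on Fourier transforms by $\hat f(y)\mapsto\alpha_{Jy}(\hat f(y))$ is an isomorphism $A_J\rtimes^\infty V\to A\rtimes^\infty V$. As observed in \cite{CTY}, it is $K$-equivariant because $J$ commutes with $K$. So $A_J\otimes\cS(V)\sim_KA\otimes\cS(V)$ by Theorem \ref{thm:vector}, and $A_J\sim_KA$ by Theorem \ref{thm:bott}(1). The last assertion follows from Corollary \ref{cor:HP}.
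\end{proof}

For example, take a smooth noncommutative $n$-torus and a finite group $K\subset GL_n(\Z)$ preserving its parameter. Their crossed product is isomorphic to $C^\infty(\mathbb T^n)\rtimes K$ in trace class stable bivariant $K$-theory.

\appendix

\section{Proof of Lemma \ref{lem:psi}}\label{app:psi}

The operators $P$ and $Q$ have order $0$, the operator $h$ has order $-1$, and $\Pi$ is smoothing. We use the standard fact that conjugation by $U$ is a smooth action on the pseudodifferential operators of any fixed order. Its derivatives are commutators with Lie derivatives, which have scalar principal symbols.

(1) Since $U_g$ preserves $\ker\db$, we have
\[
g(P)P=P,\qquad Qg(P)=0,\qquad g(Q)P=0.
\]
Suppose that $T$ has a single block, from weight $w$ to weight $w'$. By these identities, every nonzero block of $g(T)$ goes from a weight $\ge w$ to a weight $\le w'$. The order permitted for it is thus at least the order permitted for $T$. This proves (1).

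For an operator $T$ which raises the form degree by $d$, the orders permitted in $\Psi^{(1)}$ are as follows; for $\Psi^{(0)}$ one adds $\frac12$.
\[
\begin{array}{c|ccc}
 & PTP,\ QTQ & PTQ & QTP\\ \hline
d=1 & 0 & 1/2 & -1/2\\
d=0 & -1/2 & 0 & -1\\
d=-1 & -1 & -1/2 & -3/2
\end{array}
\]

(2) We have $\db=P\db Q$ and $h=QhP$, so $F\in\Psi^{(0)}$. The commutator $[\db,b]$ has order $0$. Hence $QbP=h[\db,b]P$ has order $-1$, and $b\in\Psi^{(0)}$. Since $Q[\db,b]P=0$, we have $[\db,b]\in\Psi^{(1)}$. The commutator $[h,b]$ has order at most $-1$, and
\[
Q[h,b]P=hbP-Qbh=-h[\db,b]h+hb\Pi
\]
has order $-2$. So $[h,b]\in\Psi^{(1)}$. Continuity in $b$ is clear from these formulas.

(3) The difference $g(F)-F=g(h)-h$ has order $-1$. Its block in the last column vanishes, because
\[
Qg(h)P=h\,g(\db h)P=h\,g(P-\Pi)P=h.
\]
Finally, $Pg(Q)=Pg(Q)Q$ has order $0$. Both operators depend smoothly on $g$, by the fact recalled at the start.\qed

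\section{Proof of Theorem \ref{thm:D}}\label{app:counter}

For a locally convex algebra $R$, let $\Lambda(R)$ be the group of diffotopy classes of invertible elements of $1+S(\cK^\infty\otimes R)$. It is abelian, being the smooth fundamental group of a group. As in Karoubi--Villamayor $K$-theory, call a loop $u$ \emph{polynomial} if both $u$ and $u^{-1}$ lie in $1+t(1-t)(\cK^\infty\otimes R)[t]$. Let $\HH(R)\subset\Lambda(R)$ be the subgroup of classes of polynomial loops.

\smallskip\noindent\emph{The axioms.}
The functor $\Lambda$ is diffotopy invariant, and so is its subfunctor $\HH$. Consider a split extension $0\to I\to R\xrightarrow{q}R'\to0$ with section $\sigma$. The map $u\mapsto u\,\sigma q(u)^{-1}$ retracts the loops over $R$ onto the loops over $I$. It preserves diffotopies and polynomial loops. Hence $\HH(R)=\HH(I)\oplus\HH(R')$. The stabilization $\cK^\infty\to\cK^\infty\otimes\cK^\infty$ is diffotopic to an isomorphism \cite[Section 1.4]{Cu}. That isomorphism induces the same map on $\Lambda$ and is bijective on polynomial loops. So $\HH$ is $\cK^\infty$-stable, and therefore also $M_2$-stable.

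\smallskip\noindent\emph{$\HH(\C)=0$.}
The winding number of the Fredholm determinant identifies $\Lambda(\C)=K_1(S\cK^\infty)$ with $\Z$. Let $u$ be a polynomial loop of degree $d$. Then $\det u(t)$ is an entire function of $t$ without zeros. The coefficients of $u-1$ lie in every Schatten class $\mathcal L^p$ with $0<p\le1$, so
\[
\log|\det u(t)|\le C_p\|u(t)-1\|_p^p\le C'_p(1+|t|)^{pd}.
\]
Thus $\det u$ has order zero. By Hadamard's factorization theorem it is constant, and the winding number vanishes.

\smallskip\noindent\emph{$\HH(\cS(\R^2))\ne0$.}
Choose a smooth map $w\colon\R^2\times[0,1]\to SU(2)$ of degree one which equals $1$ outside a compact subset of $\R^2\times(0,1)$. For large $k$, it is the telescoping product of the maps $w(x,jt/k)\,w(x,(j-1)t/k)^{-1}$, $1\le j\le k$, each uniformly close to $1$. Take a basis $N_1,N_2,N_3$ of $\mathfrak{sl}_2(\C)$ consisting of matrices of square zero. The products $\prod_i(1+y_iN_i)$ give a chart of $SL_2(\C)$ at $1$. Hence we have a finite product
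\[
w(x,t)=\prod_j\big(1+y_j(x,t)N_{i_j}\big),
\]
where the $y_j$ are smooth, have compact support in $x$, and vanish at $t=0$. Put
\[
u(x,t)=\prod_j\big(1+t\,y_j(x,1)N_{i_j}\big).
\]
Then $u(x,0)=u(x,1)=1$, and $u$ is a polynomial loop over $\cS(\R^2)$. Linear interpolation between $y_j(x,t)$ and $t\,y_j(x,1)$ is a diffotopy of loops from $w$ to $u$. So $u$ represents a generator of $\pi_3(U(\infty))=\Z$, and its class is nonzero.

Finally, regard $\HH$ as a functor on graded algebras by forgetting the grading. For $A=\C$, $n=2$ and trivial $K$, the left side of \eqref{eq:CTY} is $\HH(M_2(\cS(\R^2)))\ne0$, while the right side is $\HH(\C)=0$.\qed

\end{document}
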